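\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title[A cell count for geometric fixed points]{A cell count for geometric fixed points with constant coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the calculation, due to Holler, I.~Kriz and S.~Kriz, of the geometric fixed points of equivariant homology with constant coefficients, for all finite groups. For an elementary abelian $p$-group, we build the space which defines geometric fixed points with just one orbit of cells for each basis element of the mod $p$ answer. The mod $p$ ring is then determined by counting dimensions, and the integral ring by a change of variables.
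\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$ and an abelian group $A$, Bredon homology \cite{Bredon} with coefficients in the constant Mackey functor $\underline A$ is represented by a $G$-spectrum $H\underline A$ \cite{LMM}. Among its basic invariants are the homotopy groups $\Phi^G_*(\underline A)$ of its geometric fixed point spectrum (\cite{LMS}, II \S 9). In \cite{KrizNotes}, S.~Kriz determined the ring $\Phi^G_*(\underline\Z)$ for every $G$, by reducing to elementary abelian $p$-groups and applying the mod $p$ calculations of \cite{HK2,HKp,KrizSuper}. The purpose of this paper is to give a short proof of this result, including the mod $p$ calculations on which it rests.

The groups $\Phi^G_*(\underline A)$ vanish unless $G$ is a $p$-group, and for a $p$-group they depend only on the Frattini quotient (Proposition \ref{reduction} below). So let $G=(\Z/p)^n$ with $n\geq 1$. We identify the characters $G\to\Z/p$ with vectors $\alpha=(\alpha_1,\dots,\alpha_n)$, and we write $\beta$ for the mod $p$ Bockstein. For $p=2$,
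$$H^*(G;\Z/2)=\F_2[x_1,\dots,x_n],$$
where the $x_i\in H^1$ are the coordinate characters and $\beta x_i=x_i^2$. For $p>2$,
$$H^*(G;\Z/p)=\F_p[z_1,\dots,z_n]\otimes\Lambda[dz_1,\dots,dz_n],$$
where the $dz_i\in H^1$ are the coordinate characters and $z_i=\beta(dz_i)$. Put $x_\alpha=\sum\alpha_ix_i$, $z_\alpha=\sum\alpha_iz_i$ and $dz_\alpha=\sum\alpha_idz_i$. Let $L$ be the ring obtained from $H^*(G;\Z/p)$ by inverting all $x_\alpha$, respectively all $z_\alpha$, with $\alpha\neq0$. We grade it homologically, so that $H^k$ lies in degree $-k$. It contains the elements
$$y_\alpha=x_\alpha^{-1}\quad(p=2),\qquad t_\alpha=z_\alpha^{-1},\quad u_\alpha=z_\alpha^{-1}dz_\alpha\quad(p>2),$$
of degrees $1$, $2$ and $1$. From now on, the indices $\alpha,\gamma,\delta$ denote non-zero characters.

\begin{theorem}[\cite{HK2,HKp,KrizSuper}]\label{subring}
The ring $\Phi^G_*(\underline{\Z/p})$ embeds in $L$. Its image is generated by the $y_\alpha$ if $p=2$, and by the $t_\alpha$ and $u_\alpha$ if $p>2$.
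\end{theorem}

\begin{theorem}[\cite{HK2,HKp,KrizSuper}]\label{modp}
(a) If $p=2$, then $\Phi^G_*(\underline{\Z/2})$ is the quotient of $\F_2[y_\alpha]$ by the relations
\begin{equation}\label{yy}
y_\alpha y_\gamma+y_\alpha y_\delta+y_\gamma y_\delta=0\qquad(\gamma=\alpha+\delta).
\end{equation}

(b) If $p>2$, then $\Phi^G_*(\underline{\Z/p})$ is the quotient of $\F_p[t_\alpha]\otimes\Lambda[u_\alpha]$ by the following relations, where $c\in\F_p^\times$ and $\gamma=\alpha+\delta$:
\begin{gather}
t_{c\alpha}=c^{-1}t_\alpha,\qquad u_{c\alpha}-u_\alpha=0,\label{scale}\\
t_\alpha t_\gamma=t_\delta(t_\alpha-t_\gamma),\label{tt}\\
t_\delta(u_\gamma-u_\alpha)=t_\gamma(u_\delta-u_\alpha),\label{tu}\\
(u_\delta-u_\alpha)(u_\gamma-u_\alpha)=0.\label{uu}
\end{gather}
\end{theorem}

When multiplied out, these are exactly the relations listed in \cite{KrizNotes}. For the integral statement, fix a non-zero character $\alpha_0$.

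\begin{theorem}[\cite{KrizNotes}]\label{integral}
(a) Reduction mod $p$ identifies the ring $\Phi^G_*(\underline\Z)$ with the kernel of $\beta$ on $\Phi^G_*(\underline{\Z/p})$.

(b) If $p=2$, then $\Phi^G_*(\underline\Z)$ is the quotient of $\F_2[\widetilde y_\alpha,t_{\alpha_0}]$ by the relations $\widetilde y_{\alpha_0}=0$ and
$$\widetilde y_\alpha\widetilde y_\gamma+\widetilde y_\alpha\widetilde y_\delta+\widetilde y_\gamma\widetilde y_\delta+t_{\alpha_0}=0\qquad(\gamma=\alpha+\delta).$$
Here $\widetilde y_\alpha$ reduces to $y_\alpha-y_{\alpha_0}$ and $t_{\alpha_0}$ to $y_{\alpha_0}^2$.

(c) If $p>2$, then $\Phi^G_*(\underline\Z)$ is the quotient of $\F_p[t_\alpha]\otimes\Lambda[\widetilde u_\alpha]$ by the relation $\widetilde u_{\alpha_0}=0$ and the relations \eqref{scale}--\eqref{uu} with $\widetilde u$ in place of $u$. Here $\widetilde u_\alpha$ reduces to $u_\alpha-u_{\alpha_0}$ and $t_\alpha$ to $t_\alpha$.
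\end{theorem}

Holler and I.~Kriz \cite{HK2,HKp} obtain the mod $p$ results from the spectral sequence of a cube indexed by the sets of maximal subgroups of $G$. They calculate its $E^2$-term and prove that it collapses there, and for $p>2$ they then apply a presentation theorem of S.~Kriz \cite{KrizSuper}. For $p=2$, Hausmann and Schwede \cite{HS} gave a proof without spectral sequences. They present the entire representation-graded ring by nested inductions, localize it, and show that the relations of higher degree become redundant. These papers also contain results on other gradings and localizations, which we do not consider. Sankar \cite{Sankar} gives additive decompositions by means of symmetric powers. Finally, Theorem \ref{integral} is deduced from Theorem \ref{modp} in \cite{KrizNotes} by constructing a second additive basis and comparing Poincar\'e series.

Our observation is that the topology only has to supply an upper bound on dimensions, and that a sharp bound can be read off from the cells of a suitable space (Proposition \ref{cells}). As a result, we use no spectral sequence and no presentation of a larger ring, and the only differentials we need are those of the spheres of one-dimensional representations. The same argument works at all primes. Theorem \ref{integral} then follows by a substitution.

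Several ingredients are taken from earlier work. The comparison with $L$ is due to Holler and I.~Kriz. The echelon form sets $B_i$ below, and monomial bases built from them, occur in \cite{HK2,HKp,KrizNotes}; such bases are instances of broken circuit bases (cf.\ \cite{PS}). Our arguments for Proposition \ref{reduction} and Theorem \ref{integral}(a) are essentially those of \cite{KrizNotes}. The two properties of the $B_i$ used in Proposition \ref{cells} are those defining Terao's nice partitions \cite{Terao}, and the proposition is an equivariant analogue of the join decomposition of the broken circuit complex of a supersolvable lattice \cite{BZ}. To my knowledge, this analogue and its use here are new.

Section \ref{SecCells} contains the construction of the space. In Section \ref{SecFixed}, we carry out the reduction to elementary abelian groups and prove the three theorems.

\section{The Cell Complex}\label{SecCells}

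We begin with two standard facts, valid for any finite group $G$. First, if $X$ is a based $G$-CW complex, then $\widetilde H^G_*(X;\underline A)=\pi_*^G(H\underline A\wedge X)$ is the homology of the complex of invariant reduced cellular chains
\begin{equation}\label{chains}
\widetilde C_*(X;A)^G
\end{equation}
(see \cite{HHR}, \S 3). In degree $k$, this complex has one copy of $A$ for each orbit of $k$-cells. We never count the base point as a cell.

Second, call a based $G$-CW complex $Y$ a \emph{model} if $Y^G=S^0$ and $Y^H$ is contractible for all $H\subsetneq G$. Any two models $Y,Y'$ are $G$-equivalent, since the inclusions $Y\to Y\wedge Y'\leftarrow Y'$ are equivalences on all fixed point sets. The geometric fixed points of a $G$-spectrum $E$ are $\Phi^GE=(E\wedge Y)^G$ for any model $Y$, so
$$\Phi^G_*(\underline A)=\widetilde H^G_*(Y;\underline A).$$
If $A$ is a ring, the equivalence $Y\wedge Y\simeq Y$ makes this a ring, whose unit comes from $S^0\subseteq Y$. In the same way, $\Phi^G_*(\underline A)$ is always a module over $\Phi^G_*(\underline\Z)$.

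Now let $G=(\Z/p)^n$. We regard a character $\alpha$ also as a one-dimensional representation, real for $p=2$ and complex for $p>2$. The unit sphere $S(\infty\alpha)$ has its usual free $G/\ker\alpha$-CW structure, with one orbit of cells in each dimension. Hence its unreduced suspension $S^{\infty\alpha}$ has $0$-skeleton $S^0$, and for each $k\geq1$ its $k$-cells form one orbit $G/\ker\alpha$. If $\alpha$ vanishes on $H$, then $(S^{\infty\alpha})^H$ is the whole contractible space $S^{\infty\alpha}$. Otherwise it is $S^0$.

For $1\leq i\leq n$, let
$$B_i=\{\alpha\mid \alpha_i=1,\ \alpha_j=0\text{ for }j>i\}.$$
This set has $p^{i-1}$ elements, and every non-zero character is a scalar multiple of an element of some $B_i$. Let $Y_i$ be the union of the spaces $S^{\infty\alpha}$, $\alpha\in B_i$, glued along their common subspace $S^0$, and put
$$Y=Y_1\wedge\dots\wedge Y_n.$$

\begin{proposition}\label{cells}
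The space $Y$ is a model. The number $N_k$ of orbits of $k$-cells of $Y$ is given by
\begin{equation}\label{series}
\sum_kN_ks^k=\prod_{i=1}^n\bigl(1+p^{i-1}(s+s^2+s^3+\cdots)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Clearly $Y^G=S^0$. If $H\subsetneq G$, then some non-zero character vanishes on $H$. Choose such a character $\alpha\in B_i$ with $i$ as small as possible. No other $\gamma\in B_i$ vanishes on $H$, because $\gamma-\alpha$ is a non-zero multiple of an element of some $B_j$ with $j<i$. Thus $Y_i^H=S^{\infty\alpha}$ is contractible, and so is $Y^H=Y_1^H\wedge\dots\wedge Y_n^H$.

A cell of $Y$ is a product of cells of the $Y_i$. Its \emph{type} consists of the set $I$ of those $i$ for which the $i$th factor is not the $0$-cell, together with the character $\alpha(i)\in B_i$ and the dimension $k_i\geq1$ of that factor for each $i\in I$. The types are counted by the right hand side of \eqref{series}. The cells of a given type form the $G$-set
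$$\prod_{i\in I}G/\ker\alpha(i).$$
The $\alpha(i)$ are in echelon form, hence linearly independent, so this $G$-set is a single orbit.
\end{proof}

\section{Geometric Fixed Points}\label{SecFixed}

We first treat general finite groups.

\begin{proposition}\label{reduction}
Let $G$ be a finite group.

(a) The index of any proper subgroup annihilates $\Phi^G_*(\underline A)$. In particular, $\Phi^G_*(\underline A)=0$ if two distinct primes divide $|G|$.

(b) If $G$ is a $p$-group with Frattini subgroup $N$, so that $G/N$ is elementary abelian, then $\Phi^GE\simeq\Phi^{G/N}(E^N)$ for every $G$-spectrum $E$. In particular, $\Phi^G_*(\underline A)\cong\Phi^{G/N}_*(\underline A)$, as rings if $A$ is a ring.
\end{proposition}

\begin{proof}
(a) Let $X$ be a model and $H\subsetneq G$. The two points of $S^0$ are joined by an edge path in $X^H$. The sum of its translates over $G/H$ is an invariant $1$-chain, whose boundary shows that $[G:H]\cdot1=0$ in $\Phi_0^G(\underline\Z)$. This proves the first claim. If two primes divide $|G|$, then all Sylow subgroups are proper, and their indices have greatest common divisor $1$.

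(b) Every maximal subgroup contains $N$, so proper subgroups of $G$ have proper images in $G/N$. A model $X$ for $G/N$ is therefore also a model for $G$. As $N$ acts trivially on $X$, the natural map $E^N\wedge X\to(E\wedge X)^N$ is an equivalence, compatible with products. Now take $G/N$-fixed points, and note that $(H\underline A)^N=H\underline A$.
\end{proof}

For the rest of the paper, $G=(\Z/p)^n$ with $n\geq1$. Let $R$ be the abstract graded-commutative ring defined by the generators and relations of Theorem \ref{modp}. These relations hold in $L$. Indeed, \eqref{scale} is clear, and after clearing denominators, \eqref{yy}, \eqref{tt} and \eqref{tu} become
$$x_\gamma=x_\alpha+x_\delta,\qquad z_\gamma=z_\alpha+z_\delta,\qquad dz_\gamma=dz_\alpha+dz_\delta.$$
By \eqref{tu}, $u_\gamma-u_\alpha$ is a multiple in $L$ of the odd element $u_\delta-u_\alpha$, which gives \eqref{uu}. We thus have a ring homomorphism $\varphi:R\to L$.

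For $k\geq1$, let $w_{\alpha,k}\in R$ be the monomial of degree $k$ in the generators with index $\alpha$. That is, $w_{\alpha,k}=y_\alpha^k$ for $p=2$, while $w_{\alpha,2j}=t_\alpha^j$ and $w_{\alpha,2j-1}=t_\alpha^{j-1}u_\alpha$ for $p>2$. Put
$$M_i=\{1\}\cup\{w_{\alpha,k}\mid\alpha\in B_i,\ k\geq1\}.$$

\begin{lemma}\label{basis}
The products $m_1\cdots m_n$ with $m_i\in M_i$ span $R$, and their images in $L$ are linearly independent. Consequently, $\varphi$ is injective, and $R$ has dimension $N_k$ in degree $k$.
\end{lemma}

\begin{proof}
Let $R(i)\subseteq R$ be the subalgebra generated by the generators with indices in $B_1\cup\dots\cup B_i$. We have $R(n)=R$, using \eqref{scale} if $p>2$. For the same reason, if $\alpha,\gamma\in B_i$ are distinct, the generators with index $\delta=\gamma-\alpha$ lie in $R(i-1)$. The remaining relations can be written as
\begin{align*}
y_\alpha y_\gamma&=y_\delta(y_\alpha+y_\gamma),&
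u_\alpha t_\gamma&=u_\delta t_\gamma-t_\delta(u_\gamma-u_\alpha),\\
t_\alpha t_\gamma&=t_\delta(t_\alpha-t_\gamma),&
u_\alpha u_\gamma&=u_\delta(u_\gamma-u_\alpha).
\end{align*}
So if a monomial in the generators indexed by $B_i$ involves two distinct indices, it is an $R(i-1)$-linear combination of monomials in these generators with fewer factors. Hence $M_i$ spans $R(i)$ over $R(i-1)$, and the products span $R$.

For independence, let $p>2$. Put $F_i=\F_p(z_1,\dots,z_i)$ and $K_i=F_i\otimes\Lambda[dz_1,\dots,dz_i]$, so that $L\subseteq K_n$ and $\varphi(M_i)\subseteq K_i$. It suffices to show that the images of the elements of $M_i$ are linearly independent over $K_{i-1}$. Suppose that
$$a+\sum_{\alpha\in B_i,\ j\geq1}\bigl(b_{\alpha,j}\,z_\alpha^{-j}+c_{\alpha,j}\,z_\alpha^{-j}dz_\alpha\bigr)=0$$
with coefficients in $K_{i-1}$. The $z_\alpha$, $\alpha\in B_i$, are distinct monic linear polynomials in $z_i$ over $F_{i-1}$. By uniqueness of partial fractions, $1$ and the $z_\alpha^{-j}$ are linearly independent over $F_{i-1}$, and hence over $K_{i-1}$ in $K_{i-1}\otimes_{F_{i-1}}F_i$. The coefficient of $dz_i$ in our equation is $\sum c_{\alpha,j}z_\alpha^{-j}$, so all $c_{\alpha,j}$ vanish. Then $a$ and all $b_{\alpha,j}$ vanish as well. For $p=2$, take $K_i=\F_2(x_1,\dots,x_i)$; uniqueness of partial fractions is then exactly the required statement.

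Finally, the products $m_1\cdots m_n$ are counted by \eqref{series}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{subring} and \ref{modp}]
Let $b=F(EG_+,H\underline{\Z/p})$ be the Borel cohomology spectrum, with coefficients $H^{-*}(G;\Z/p)$. For a representation $W$, the module $\widetilde b_*(S^W)=\pi^G_*(b\wedge S^W)$ is the mod $p$ cohomology of the Thom spectrum $BG^{-W}$. We use the Thom isomorphism in the following form, taking $W$ complex if $p>2$. This module is free over $H^{-*}(G;\Z/p)$ on the class which restricts to the non-equivariant fundamental class of $S^W$, and the inclusion $S^0\subseteq S^W$ sends $1$ to this generator times the Euler class of $W$. With a suitable orientation, the Euler class of $\alpha$ is $x_\alpha$, respectively $z_\alpha$.

Let $V=\bigoplus_{\alpha\neq0}\alpha$. Then $S^{\infty V}$ is a model, and taking the colimit over the spheres $S^{mV}$ gives $\widetilde b_*(S^{\infty V})=L$. Thus the canonical map $H\underline{\Z/p}\to b$ induces a ring homomorphism
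$$\rho:\Phi^G_*(\underline{\Z/p})\to L,$$
which commutes with the derivation $\beta$.

We claim that the image of $\rho$ contains $\varphi(R)$. Let $p>2$. The sphere $S^\alpha$ consists of $S^0$, $p$ rays and $p$ sectors, and its integral complex \eqref{chains} is
$$\Z\xleftarrow{\ p\ }\Z\xleftarrow{\ 0\ }\Z.$$
Hence $\widetilde H^G_*(S^\alpha;\underline{\Z/p})$ contains classes $e_0,e_1,e_2$ of degrees $0,1,2$, where $e_0$ is the image of $1$, $e_2$ is the fundamental class, $\beta e_1=e_0$ and $\beta e_2=0$. In $\widetilde b_*(S^\alpha)$, the Thom isomorphism gives $e_0=z_\alpha e_2$ and $e_1=he_2$ for some $h\in H^1(G;\Z/p)$. Applying $\beta$, we get $\beta h=z_\alpha$. Since $\beta$ is injective on $H^1(G;\Z/p)$, it follows that $h=dz_\alpha$. The inclusion $S^\alpha\subseteq S^{\infty V}$ sends $e_0$ to $1\in L$, so it sends $e_2$ to $t_\alpha$ and $e_1$ to $u_\alpha$. By naturality, these elements lie in the image of $\rho$. For $p=2$, the complex is $\Z\xleftarrow{2}\Z$, the fundamental class $e_1$ satisfies $e_0=x_\alpha e_1$ in $\widetilde b_*(S^\alpha)$, and so $e_1$ maps to $y_\alpha$. This proves the claim.

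Now compute $\Phi^G_*(\underline{\Z/p})$ from the complex \eqref{chains} of the model $Y$. By Lemma \ref{basis}, the claim and Proposition \ref{cells},
$$N_k=\dim\varphi(R)_k\leq\dim\rho\bigl(\Phi^G_k(\underline{\Z/p})\bigr)\leq\dim\Phi^G_k(\underline{\Z/p})\leq N_k.$$
Equality holds throughout, so $\rho$ is injective with image $\varphi(R)\cong R$.
\end{proof}

\noindent{\bf Comment:} It follows that the mod $p$ complex \eqref{chains} of $Y$ has zero differential, and that no model has fewer orbits of cells than $Y$ in any dimension. This explains geometrically why the Poincar\'e series found in \cite{HK2,HKp}, which equals \eqref{series}, is a product.

\begin{proof}[Proof of Theorem \ref{integral}]
(a) By Proposition \ref{reduction}(a), $p$ annihilates $\Phi^G_*(\underline\Z)$. The long exact coefficient sequence therefore breaks up into short exact sequences
$$0\to\Phi^G_k(\underline\Z)\xrightarrow{\ r\ }\Phi^G_k(\underline{\Z/p})\xrightarrow{\ \partial\ }\Phi^G_{k-1}(\underline\Z)\to0.$$
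As $\beta=r\partial$ and $r$ is injective, $\ker\beta=\ker\partial=\operatorname{im}r$.

It remains to find the kernel of $\beta$ on $R$. Computing in $L$, we have
$$\beta y_\alpha=1,\qquad\beta t_\alpha=0,\qquad\beta u_\alpha=1.$$
Let $\widetilde R$ be the abstract ring presented in (b), respectively (c).

(b) In characteristic $2$, the substitution $y_\alpha=\widetilde y_\alpha+v$ turns \eqref{yy} into
$$\widetilde y_\alpha\widetilde y_\gamma+\widetilde y_\alpha\widetilde y_\delta+\widetilde y_\gamma\widetilde y_\delta+v^2=0.$$
It therefore defines an isomorphism $R\cong\widetilde R[v]/(v^2-t_{\alpha_0})$, whose inverse is given by $v\mapsto y_{\alpha_0}$, $\widetilde y_\alpha\mapsto y_\alpha-y_{\alpha_0}$, $t_{\alpha_0}\mapsto y_{\alpha_0}^2$.

(c) The relations \eqref{scale}--\eqref{uu} involve only differences of the $u_\alpha$. Hence the substitution $u_\alpha=\widetilde u_\alpha+v$, fixing the $t_\alpha$, defines an isomorphism $R\cong\widetilde R\otimes\Lambda[v]$, whose inverse is given by $v\mapsto u_{\alpha_0}$, $\widetilde u_\alpha\mapsto u_\alpha-u_{\alpha_0}$.

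In both cases, $R=\widetilde R\oplus v\widetilde R$, the derivation $\beta$ vanishes on the generators of $\widetilde R$, and $\beta v=1$. Thus $\beta(f+vg)=g$ for $f,g\in\widetilde R$, and $\ker\beta=\widetilde R$.
\end{proof}

\noindent{\bf Comment:} This determines the answer for all constant coefficients. The complex \eqref{chains} is the tensor product of $A$ with the complex of free abelian groups $\widetilde C_*(X;\Z)^G$, so
$$\Phi^G_k(\underline A)\cong\bigl(\Phi^G_k(\underline\Z)\otimes A\bigr)\oplus\operatorname{Tor}\bigl(\Phi^G_{k-1}(\underline\Z),A\bigr).$$

\end{document}
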